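# Sharp ranges in the local limit theorem for random walks conditioned to stay nonnegative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grama and Xiao proved a local limit theorem for a walk with $2+\delta$ moments killed on leaving $[0,\infty)$. It holds for displacements up to $\sqrt{qn\log n}$ with $q$ small. We determine the exact range, including its $\log\log n$ term; in particular, the best constant is $q=\delta$. For walks with a third moment, we give a necessary and sufficient condition for the extension to the range $o(n^{2/3})$ that they conjectured. Assuming only finite variance, we prove that the killed walk obeys the Gaussian local approximation in exactly the same zones as the free walk. We also characterize when the ballot formula holds at a moderate deviation.

## 1. Results

Let $X,X_1,X_2,\dots$ be i.i.d. with $EX=0$ and $EX^2=1$; other variances follow by scaling. Put
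$$S_n=X_1+\dots+X_n,\qquad \tau_x=\inf\{k\ge1:x+S_k<0\},\qquad V(x)=-ES_{\tau_x}\quad(x\ge0).$$
Define $\tau_x^*$ and $V^*$ in the same way for $-X$.

If $X$ is non-lattice, let $\Delta>0$ be arbitrary and fixed. If $X$ lives on $a_0+d\mathbb Z$ with maximal span $d$, let $\Delta=d$. A *window* is a fixed half-open interval $I$ of such a length. Write
$$p_n(z)=P(S_n\in[z,z+\Delta)),\qquad p_n^+(x,y)=P(x+S_n\in[y,y+\Delta),\ \tau_x>n).$$
Let $\phi$ be the standard normal density, $g_n(z)=n^{-1/2}\phi(z/\sqrt n)$, and $\phi^+(u)=ue^{-u^2/2}$.

In the non-lattice case put $V_\Delta^*(y)=\Delta^{-1}\int_y^{y+\Delta}V^*$. In the lattice case put $V^*_\Delta=V^*$, and require $y-x\in na_0+d\mathbb Z$ in the next two formulas. We study the ballot formula and its Gaussian form:
$$p_n^+(x,y)\sim p_n(y-x)\big(1-e^{-2V(x)V_\Delta^*(y)/n}\big),\tag{B}$$
$$p_n^+(x,y)\sim \Delta\, g_n(y-x)\big(1-e^{-2V(x)V_\Delta^*(y)/n}\big).\tag{G}$$
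A formula *holds in the zone $a_n$* if it holds uniformly over all $x,y\ge0$ with $|y-x|\le a_n$.

### Previous work

The diffusive range was treated by Caravenna [2], Vatutin and Wachtel [21], Uchiyama [20] and Doney [6]. Beyond it, the best results I know under $E|X|^{2+\delta}<\infty$ are the following.

* Grama and Xiao [9, Theorem 1.1] proved formula (R) below for $x\le n^{1/2-\varepsilon}$ and $y\le\sqrt{qn\log n}$, with an unspecified small $q$. They conjectured that the range extends to $o(n^{1/6})$. We read this in units of $\sqrt n$, that is, as $y=o(n^{2/3})$.
* In [10] they obtained a heat-kernel approximation, equivalent to (G), in the zone $\sqrt{qn\log n}$ for $q<\delta/(4(3+\delta))$.
* For integer-valued walks and integer $\delta$, Tarasov [19], extending [3], obtained asymptotic expansions. Comparing their remainders with the main term gives $q\le\delta-1$, for fixed $x$ or for $x,y\ge\sqrt n$.

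For distribution functions, Berry–Esseen bounds are in [4] and Cramér-type results are in [18]. Bounds for light-tailed bridges with endpoints beyond the diffusive scale are in [11, 15].

### New results

For non-lattice $X$, say that *(R) holds up to $a_n$* if the following is true. For all $\eta>0$, all $\alpha_n\to0$ and all directly Riemann integrable $f$ vanishing on $(-\infty,0)$,
$$E[f(x+S_n-y);\tau_x>n]=\frac{2V(x)}{\sqrt{2\pi}\,n}\,\phi^+\Big(\frac y{\sqrt n}\Big)\Big(\int f+o(1)\Big)\tag{R}$$
uniformly in $\eta\sqrt n\le y\le a_n$ and $0\le x\le\alpha_n n/y$. Given $\delta>0$, set
$$\ell_n(r,K)=\sqrt{n(\delta\log n+r\log\log n+K)}.$$

**Theorem 1.** Let $X$ be non-lattice.

(a) If $E|X|^{2+\delta}<\infty$, then (R) holds up to $\ell_n(3+\delta,K)$ for every constant $K$. This is sharp: for every $K_n\to\infty$, there is such a law for which (R) does not hold up to $\ell_n(3+\delta,K_n)$.

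(b) Suppose $E|X|^3<\infty$. Then (R) holds up to every $a_n=o(n^{2/3})$ if and only if $Ee^{c\sqrt{X^+}}<\infty$ for some $c>0$.

Part (a) contains [9, Theorem 1.1] and removes its moment condition on $f$. It also shows that the conjecture is false under a moment of order $2+\delta$ alone. Part (b) identifies the missing hypothesis.

The remaining theorems cover both lattice and non-lattice walks, and all starting points.

**Theorem 2.** (a) If $E|X|^{2+\delta}<\infty$, then (G) holds in the zone $\ell_n(2+\delta,K)$ for every $K$. This is sharp in the sense of Theorem 1(a).

(b) Let $0<\gamma\le1$. If $Ee^{c|X|^\gamma}<\infty$ for some $c>0$, then (B) holds in every zone $o(n^{1/(2-\gamma)})$. In particular, under Cramér's condition it holds in every zone $o(n)$.

(c) Let $0<\gamma\le1/2$. Then (G) holds in every zone $o(n^{1/(2-\gamma)})$ if and only if $Ee^{c|X|^\gamma}<\infty$ for some $c>0$.

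The next two theorems assume nothing beyond finite variance.

**Theorem 3 (transfer principle).** Let $a_n=o(n)$, with $a_n/\sqrt n$ nondecreasing. Then (G) holds in the zone $a_n$ if and only if $p_n(z)\sim\Delta g_n(z)$ uniformly in $|z|\le a_n$.

**Theorem 4 (ballot criterion).** Let $z=z_n$ satisfy $z/\sqrt n\to\infty$ and $z/n\to0$. Let $I$ be a window and $\mathbf P=P(\,\cdot\mid S_n\in z+I)$. The following conditions are equivalent, and they do not depend on $I$.

1. $\mathbf P(\tau_x>n)\sim1-e^{-2V(x)z/n}$ uniformly in $x\ge0$.
2. $z^{-1}\sum_{i\le n}|X_i|\mathbf 1\{|X_i|>n/z\}\to0$ in $\mathbf P$-probability.
3. $P(S_n\in z-n/z+I)/P(S_n\in z+I)\to e$, and $\mathbf P(\min_{i\le n}X_i<-3z/2)\to0$.

**Method.** We condition on the jumps larger than $n/z$ and tilt the others. Survival is then decided on the time scale $(n/z)^2$, where it becomes a ruin problem with small drift. This gives relative errors directly, so no rate of convergence in a conditioned limit theorem is needed.

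Several tools are borrowed. Truncation with tilting is classical [14]. Conjugate tilts for small drift are used as in Siegmund [16]. The three-piece decomposition in Lemma 2 follows [5, 9], and the bound for a single large jump in Lemma 7 follows [7].

**Conventions.** The constants $c,C>0$ may change from line to line, and $n$ is large. To prove a uniform statement we take arbitrary sequences of parameters and pass to subsequences. All arguments, including Theorem 4, apply along subsequences.

## 2. Preliminaries

We use these classical facts for centred walks of finite variance [1, 8, 12].

* $V$ is finite and nondecreasing, with $V(0)>0$, $V(x)\ge x$ and $V(x)\sim x$ as $x\to\infty$. Hence $V(x)\asymp1+x$.
* $V(x+S_k)\mathbf 1\{\tau_x>k\}$ is a martingale.
* For $k\ge1$ and $x\ge0$,
$$P(\tau_x>k)\le CV(x)/\sqrt k,\qquad P(\tau_0>k)\ge c/\sqrt k.\tag{2.1}$$

We also use duality, valid for any walk [8, Ch. XII]: the measure $\sum_{k\ge0}P(S_k\in\cdot\,,\tau_0>k)$ is the renewal measure of the weak ascending ladder heights. Finally, for positive sequences, $s_n\sim t_n$ implies $1-e^{-s_n}\sim1-e^{-t_n}$.

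**Lemma 1.** Let $F_n$ be probability laws whose densities with respect to the law of $X$ are uniformly bounded and tend to $1$ pointwise. Let $\mu_n$ be their means, and let $m=m_n\to\infty$. For every window $I$,
$$\sup_v\Big|\sqrt m\,F_n^{*m}(v+I)-|I|\,\phi\Big(\frac{v-m\mu_n}{\sqrt m}\Big)\Big|\to0 .$$

*Proof.* The usual proof of the Gnedenko–Stone theorem [17] applies. Let $\varphi_n$ be the characteristic function of the centred $F_n$, and $\varphi$ that of $X$. By dominated convergence, $\varphi_n\to\varphi$ and $\varphi_n''\to\varphi''$ locally uniformly. Therefore:

* $\varphi_n(t/\sqrt m)^m\to e^{-t^2/2}$;
* $|\varphi_n(t)|\le e^{-t^2/4}$ on a fixed neighbourhood of $0$;
* $|\varphi_n|$ is eventually bounded away from $1$ on each compact set where $|\varphi|<1$.

In the lattice case, Fourier inversion on $[-\pi/d,\pi/d]$ gives the claim. In the non-lattice case, inversion gives the claim with $\mathbf 1_I$ replaced by any continuous integrable function with compactly supported Fourier transform. The function $\mathbf 1_I$ lies between two such functions whose integrals are arbitrarily close. ∎

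In particular, a block of at least $cn$ such steps lands in a given translate of $I$ with probability at most $C/\sqrt n$. We call this the *concentration bound*.

The next lemma is essentially known [6, 20]. We prove it in the form we need.

**Lemma 2.** Formulas (G) and (B) hold in the zone $K\sqrt n$ for every $K$. Moreover, with $\Psi(s,t)=\phi(s-t)-\phi(s+t)$,
$$\sup_{x\ge0,\ y\ge-\Delta}\big|\sqrt n\,p_n^+(x,y)-\Delta\Psi(x/\sqrt n,y/\sqrt n)\big|\to0.\tag{2.2}$$

*Proof.* If $z/\sqrt n\to\zeta\in\mathbb R$, the rescaled walk conditioned on $S_n\in[z,z+\Delta)$ converges to the Brownian bridge from $0$ to $\zeta$ (compare [13]). Indeed, for $k=\lfloor tn\rfloor$ with $t<1$, its first $k$ steps have density $p_{n-k}(z-S_k)/p_n(z)$ with respect to the free walk. Lemma 1 and Donsker's theorem give convergence on $[0,t]$, and time reversal gives tightness near $1$.

The minimum of the Brownian bridge has a continuous law, given by the reflection principle. This proves (2.2) for $y\ge0$ and $|y-x|=O(\sqrt n)$. If $|y-x|/\sqrt n\to\infty$, both terms in (2.2) tend to $0$. For $y<0$, use $p_n^+(x,y)\le p_n^+(x,0)$.

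By Lemma 1, (B) and (G) are equivalent in the zone $K\sqrt n$. If $x/\sqrt n\to\infty$, they follow from (2.2). So assume $x/\sqrt n\to s$ and $y/\sqrt n\to t$, both finite. Write $\Psi(s,t)=st\chi(s,t)$, where
$$\chi(s,t)=\phi(s-t)\frac{1-e^{-2st}}{st}=-\frac12\int_{-1}^1\!\int_{-1}^1\phi''(\alpha s+\beta t)\,d\alpha\, d\beta .$$
The function $\chi$ is positive, bounded and Lipschitz.

Fix $\varepsilon\in(0,1/4)$. Put $k=\lfloor\varepsilon n\rfloor$, $m=n-2k$ and $S_i^*=S_{n-i}-S_n$, and let $\tau^*$ refer to $S^*$. Since $x+S_{n-i}=x+S_n+S_i^*$, we have $\Sigma(y)\le p_n^+(x,y)\le\Sigma(y+\Delta)$, where
$$\Sigma(y')=E\big[p_m^+(x+S_k,\,y+S_k^*);\ \tau_x>k,\ \tau^*_{y'}>k\big].$$
In the lattice case $p_n^+(x,y)=\Sigma(y)$.

Put $A=x+S_k$ and $A^*=y'+S_k^*$. The first $k$ and last $k$ steps are independent, so (2.1) and (2.2) give
$$\Sigma(y')=\frac{\Delta}{m^{3/2}}E\Big[AA^*\chi\Big(\frac A{\sqrt m},\frac{A^*}{\sqrt m}\Big);\tau_x>k,\tau_{y'}^*>k\Big]+o\Big(\frac{V(x)V^*(y')}{n^{3/2}}\Big).$$
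For each $\eta>0$ we have $0\le V(a)-a\le\eta V(a)+C_\eta$. The martingale property and (2.1) then give $E[A;\tau_x>k]\sim V(x)$. Also
$$E[A|S_k|;\tau_x>k]\le x\sqrt k+ES^2_{\tau_x\wedge k}=x\sqrt k+E[\tau_x\wedge k]\le CV(x)\sqrt k.$$
The same estimates hold for $A^*$. Hence
$$\Sigma(y')=\Delta n^{-3/2}V(x)V^*(y')\big(\chi(s,t)+O(\sqrt\varepsilon)+o(1)\big).$$

In the non-lattice case, apply this to $j$ equal subintervals of $[y,y+\Delta)$. The resulting Riemann sums differ from $V_\Delta^*(y)$ by at most $CV_\Delta^*(y)/j$. Letting $\varepsilon\to0$ and $j\to\infty$ gives, in both cases,
$$p_n^+(x,y)\sim\Delta n^{-3/2}V(x)V_\Delta^*(y)\chi(s,t).$$
This is (G), because $V(x)V_\Delta^*(y)/n\to st$. ∎

**Lemma 3.** There are $c,u_0>0$ such that, for large $n$,
$$p_n(z)\ge c\sqrt n\,P(|X-z|\le\sqrt n)\quad\text{if }|z|\ge u_0\sqrt n,$$
$$p_n^+(0,z)\ge c\,P(|X-z|\le\sqrt n)\quad\text{if }z\ge u_0\sqrt n.$$

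*Proof.* For large $C_0$, the event $\{\max_{l\le n}|S_l|\le C_0\sqrt n\}$ has probability at least $1/2$. By (2.1) and Doob's inequality for $V(S_l)\mathbf 1\{\tau_0>l\}$, its intersection with $\{\tau_0>n\}$ has probability at least
$$P(\tau_0>n)-V(0)/(C_0\sqrt n)\ge c/\sqrt n.$$

Take $u_0=2C_0+2$. The events
$$\{\max_{l<i}|S_l|\le C_0\sqrt n,\ |X_i-z|\le\sqrt n\},\qquad i\le n/2,$$
are disjoint. On each of them $|S_i-z|\le(C_0+1)\sqrt n$, so $p_{n-i}(z-S_i)\ge c/\sqrt n$ by Lemma 1. If $z>0$, then also $S_i\ge\sqrt n$, so $p^+_{n-i}(S_i,z)\ge c/\sqrt n$ by (2.2). Sum over $i$, adding the condition $\tau_0>i-1$ for the second bound. ∎

## 3. Walks with small drift

Throughout Sections 3–5, $z/\sqrt n\to\infty$ and $z=o(n)$. Put
$$\theta=z/n\to0,\qquad N=z^2/n=n\theta^2\to\infty,\qquad \rho=\min(1,\theta V(x)).$$
Note that $1-e^{-2\theta V(x)}\asymp\rho$. We allow $x=\infty$, meaning no killing and $\rho=1$.

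Call a step *big* if its modulus exceeds $1/\theta$, and *small* otherwise. Finite variance gives $\kappa:=P(|X|>1/\theta)=o(\theta^2)$. Let
$$\Lambda(\lambda)=\log E\big[e^{\lambda X}\,\big|\,|X|\le1/\theta\big].$$
Under $P_\lambda$, let the steps be i.i.d. with law $e^{\lambda t-\Lambda(\lambda)}P(X\in dt\mid|X|\le1/\theta)$.

For $|\lambda|\le4\theta$ these laws satisfy the hypothesis of Lemma 1, and their variances $\Lambda''(\lambda)$ tend to $1$. Also $|\Lambda'(0)|\le2E[|X|;|X|>1/\theta]=o(\theta)$. Thus, uniformly in $|\lambda|\le4\theta$,
$$\Lambda'(\lambda)=\lambda+o(\theta),\qquad\Lambda(\lambda)=\lambda^2/2+o(\theta^2).\tag{3.1}$$
The step laws increase stochastically with $\lambda$, and hence so does $\tau_x$.

**Lemma 4.** The following hold uniformly in $x\ge0$.

(a) If $\lambda\le3\theta$ and $k\ge\theta^{-2}$, then $E_\lambda[\tau_x\wedge k]\le C\rho k$. In particular, $P_\lambda(\tau_x>k)\le C\rho$.

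(b) If $\lambda/\theta\to w\in(0,3]$ and $k\theta^2\to\infty$, then $P_\lambda(\tau_x>k)\sim1-e^{-2w\theta V(x)}$.

*Proof.* Let $\lambda/\theta\to w\in(0,3]$. By (3.1) there is $\lambda'\sim-w\theta$ with $\Lambda(\lambda')=\Lambda(\lambda)$. Put
$$\omega=\lambda-\lambda'\sim2w\theta,\qquad P'=P_{\lambda'},\qquad R_x=-(x+S_{\tau_x}).$$
Under $P'$ the drift is negative and equivalent to $-w\theta$. The likelihood ratio of $P_\lambda$ to $P'$ at time $l$ is $e^{\omega S_l}$, so
$$P_\lambda(\tau_x=l)=E'[e^{-\omega(x+R_x)};\tau_x=l].\tag{3.2}$$

We first control the overshoot $R_x$. For some fixed $\varepsilon>0$, both $P'(X_1>\varepsilon)$ and $P'(X_1<-\varepsilon)$ are at least $\varepsilon$. So the ascending and descending ladder-height renewal measures give mass at most $C$ to each unit interval. By duality,
$$P'(R_0>t)\le CG(t),\qquad G(t):=\sum_{j\ge0}P(X<-t-j).$$
The function $G$ is integrable on $[0,\infty)$ because $EX^2<\infty$. The overshoot $R_x$ is at most the ladder step that crosses $-x$. Therefore
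$$P'(R_x>t)\le C(1+x)G(t),\tag{3.3}$$
and the same bound holds under $P$.

We claim that
$$x+E'R_x\sim V(x),\qquad P_\lambda(\tau_x=\infty)=E'[1-e^{-\omega(x+R_x)}]\sim1-e^{-\omega V(x)}.\tag{3.4}$$

Suppose first that $x\to\infty$. By (3.3), $E'R_x\le t+C(1+x)\int_t^\infty G$ for every $t$, so $E'R_x=o(x)$. By Jensen's inequality, $E'[1-e^{-\omega(x+R_x)}]$ lies between $1-e^{-\omega x}$ and $1-e^{-\omega(x+E'R_x)}$. This gives (3.4).

Suppose next that $x\le x_0$ for a fixed $x_0$. The law of any fixed number of steps under $P'$ converges in total variation to its law under $P$. Also $\tau_x\le\tau_{x_0}<\infty$ $P$-almost surely. Hence the laws of $R_x$ under $P'$ and $P$ are $o(1)$ apart in total variation. They are uniformly integrable by (3.3). Since $V(x)=x+ER_x$ and $\omega\to0$, (3.4) follows again.

Wald's identity and (3.4) give $E'\tau_x\le CV(x)/\theta$. By (3.2),
$$E_\lambda[\tau_x;\tau_x<\infty]\le Ce^{-\omega x}V(x)/\theta\le C\rho\,\theta^{-2}.$$
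Together with (3.4) and Markov's inequality, this proves (b). It also proves (a) for $\lambda=3\theta$, and monotonicity gives (a) for smaller $\lambda$. ∎

## 4. Conditioning on the big jumps

Let $\mathcal B$ be the multiset of big steps among $X_1,\dots,X_n$. Let $J$ be their number, $W$ their sum and $D$ the sum of their moduli. Put
$$m=n-J,\qquad w=(z-W)/z.$$
Given $\mathcal B$, the big steps are placed uniformly at random. The $m$ small steps are independent of the placement and have law $P_0$.

Let $Q_\lambda$ be this conditional law with $P_0$ replaced by $P_\lambda$, where $|\lambda|\le3\theta$. Fix a window $I$. For any $v$, on the event $\{S_n\in v+I\}$,
$$\frac{dP(\cdot\mid\mathcal B)}{dQ_\lambda}=(1+O(\theta))\,e^{m\Lambda(\lambda)-\lambda(v-W)}.\tag{4.1}$$

### An upper bound

Let $\tilde S$ be the walk of the small steps and $\tilde\tau_x$ its exit time. Let $T$ be the position of the first big step. Then
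$$\{\tau_x>k\}\subset\{\tilde\tau_x>k\}\cup\{T\le\tilde\tau_x\wedge k\}.$$
The last event has $Q_\lambda$-probability at most $(J/n)E_\lambda[\tau_x\wedge k]$. Both events on the right depend only on the placement and the first $k$ small steps.

Apply Lemma 4(a), and apply Lemma 1 to the other $m-k$ small steps. For $J\le n/2$, $\theta^{-2}\le k\le n/4$ and all $v$, we get
$$Q_\lambda(\tau_x>n,S_n\in v+I)\le\frac{(1+o(1))|I|}{\sqrt{2\pi(m-k)}}\Big(P_\lambda(\tau_x>k)+C\rho\frac{Jk}n\Big).\tag{4.2}$$
Taking $k=k_0:=\lceil\theta^{-2}\rceil$ gives, for $J\le n/2$,
$$P(\tau_x>n,S_n\in v+I\mid\mathcal B)\le\frac{C\rho}{\sqrt n}\Big(1+\frac JN\Big)e^{m\Lambda(\lambda)-\lambda(v-W)}.\tag{4.3}$$
The remaining case is negligible, since $\rho\ge c/\sqrt n$ and $N=o(n)$:
$$P(J>n/2)\le2^n\kappa^{n/2}\le e^{-n}=o(\rho n^{-1/2}e^{-N}).\tag{4.4}$$

### Good configurations

Since $n\kappa=o(N)$, we can choose $t_n\to\infty$ with $n\kappa e^{t_n}\le N$. Put $\varepsilon_n=2/(t_n-1)$. Then
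$$E[e^J;J>\varepsilon_nN]\le e^{-2N}Ee^{t_nJ}\le e^{-N}.$$
Call $\mathcal B$ *good* if $J\le\varepsilon_nN$ and $|w|\le2$.

When $J>\varepsilon_nN$, use (4.3) with $\lambda=0$, together with (4.4). When $J\le\varepsilon_nN$ and $|w|>2$, use (4.3) with $\lambda=2\theta\operatorname{sgn}w$; the exponent is then at most $-2N+o(N)$. For $|v-z|\le1/\theta$ this yields
$$P(\tau_x>n,\ S_n\in v+I,\ \mathcal B\text{ not good})\le C\rho n^{-1/2}e^{-N}.\tag{4.5}$$

For good $\mathcal B$ we have $m\sim n$. Define $\lambda=\lambda(\mathcal B)$ by $m\Lambda'(\lambda)=z-W$. By (3.1), $\lambda=w\theta+o(\theta)$. Since $1/\theta=o(\sqrt n)$, Lemma 1 and (4.1) give, uniformly in good $\mathcal B$ and $|v-z|\le1/\theta$,
$$P(S_n\in v+I\mid\mathcal B)\sim\frac{|I|\,e^{-w\theta(v-z)}}{\sqrt{2\pi n}}H(\mathcal B),\qquad H(\mathcal B):=e^{m\Lambda(\lambda)-\lambda(z-W)}=e^{-Nw^2/2+o(N)}.\tag{4.6}$$
The empty configuration is good and has probability $e^{-o(N)}$. Hence
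$$P(S_n\in z+I)\ge n^{-1/2}e^{-N/2-o(N)}.\tag{4.7}$$

Recall that $\mathbf P=P(\cdot\mid S_n\in z+I)$. From (4.5)–(4.7) we obtain
$$\mathbf P(\tau_x>n,\ \mathcal B\text{ not good})=o(\rho),\qquad \mathbf P(|w|>1+\varepsilon)\to0\ \text{ for each }\varepsilon>0,\tag{4.8}$$
$$P(S_n\in z+I)\sim|I|(2\pi n)^{-1/2}E[H(\mathcal B);\mathcal B\text{ good}].\tag{4.9}$$
The same estimates show that the law of $\mathcal B$ under $\mathbf P$ does not depend on $I$, up to $o(1)$ in total variation.

Now fix integers $k$ such that $L:=k\theta^2$ satisfies
$$L\to\infty,\qquad L\varepsilon_n\to0,\qquad L=o(\sqrt N).$$
Then $k=o(n)$, and $Jk/n\le L\varepsilon_n\to0$ for good $\mathcal B$. By (4.1), (4.2) and Lemma 1, uniformly in $x$ and in good $\mathcal B$,
$$\mathbf P(\tau_x>n\mid\mathcal B)\le P_{\lambda(\mathcal B)}(\tau_x>k)+o(\rho)\le C\rho.\tag{4.10}$$

**Lemma 5.** Let $\eta_n\to0$. Uniformly in $x$ and in good $\mathcal B$ with $D\le\eta_nz$,
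$$\mathbf P(\tau_x>n\mid\mathcal B)=1-e^{-2\theta V(x)}+o(\rho).$$

*Proof.* Here $\lambda\sim\theta$ and $\mu:=\Lambda'(\lambda)\sim\theta$. The upper bound follows from (4.10) and Lemma 4(b).

For the lower bound, (4.1) lets us work under $Q_\lambda$ conditioned on
$$\mathcal L=\{S_n\in z+I\}=\{\tilde S_m\in m\mu+I\}.$$
By Lemma 1, $Q_\lambda(\mathcal L)\sim|I|/\sqrt{2\pi n}$.

*Step 1: removing the big jumps.* Let $D_i$ be the sum of the moduli of the big steps up to time $i$. By exchangeability, $D_i/i$ is a reverse martingale with mean $D/n\le\eta_n\theta$. By Doob's inequality and $Jk/n\to0$, the event
$$\mathcal E=\{T>k,\ \ D_i\le\theta i/8\text{ for all }i\le n\}$$
has probability $1-o(1)$. It is independent of $\tilde S$.

On $\mathcal E$, at most $\theta D_i\le i/2$ of the first $i$ steps are big. If $l$ of them are small, it follows that $S_i\ge\tilde S_l-\theta l/4$. Thus $\tau_x>n$ whenever $\mathcal E$ occurs, $\tilde\tau_x>k$, and
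$$x+\tilde S_l\ge\theta l/4\quad\text{for all }k\le l\le m.\tag{4.11}$$

*Step 2: the main term.* By (3.1) and Lemma 4(a),
$$E_\lambda[e^{\pm\theta S_k};\tau_x>k]=e^{k(\Lambda(\lambda\pm\theta)-\Lambda(\lambda))}P_{\lambda\pm\theta}(\tau_x>k)\le C\rho e^{2L}.$$
So $P_\lambda(\tau_x>k,|S_k|>3L/\theta)=o(\rho)$. Moreover $k\mu\sim L/\theta=o(\sqrt n)$. Lemma 1 for the last $m-k$ small steps now gives
$$Q_\lambda(\tilde\tau_x>k\mid\mathcal L)=P_\lambda(\tau_x>k)+o(\rho).$$

It remains to show that $Q_\lambda(\tilde\tau_x>k_0,\ \mathcal L,\ \text{(4.11) fails})=o(\rho/\sqrt n)$.

*Step 3: failure at some $l\le m/2$.* Since $x+\tilde S_{k_0}\ge0$, failure forces $\tilde S_l-\tilde S_{k_0}<\theta l/4$ for some $l\in[k,m/2]$. The mean of this difference is at least $3\theta l/4$. By the Hájek–Rényi inequality, this event has probability at most $C/(k\theta^2)=C/L$.

It is independent of $\{\tilde\tau_x>k_0\}$, which has probability at most $C\rho$. The concentration bound applies to the steps after $m/2$. The total is at most $C\rho/(L\sqrt n)$.

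*Step 4: failure at some $l>m/2$.* On $\mathcal L$, failure forces $\tilde S_m-\tilde S_l\ge(3/4-o(1))z$. The mean of this difference is at most $(1/2+o(1))z$. By Kolmogorov's inequality, this event has probability at most $C/N$.

It depends only on the steps after $m/2$. The first $k_0$ steps again give a factor $C\rho$, and the concentration bound applies to the steps in between. The total is at most $C\rho/(N\sqrt n)$.

Lemma 4(b) completes the proof. ∎

## 5. Proof of Theorem 4

Condition 2 says that $D/z\to0$ under $\mathbf P$. It does not depend on $I$, by the remark after (4.9).

By (4.5)–(4.7), the ratio in condition 3 equals $\mathbf E[e^w;\mathcal B\text{ good}]+o(1)$. By (4.8), $w\le1+o(1)$ in $\mathbf P$-probability. So the ratio tends to $e$ if and only if $w\to1$ in $\mathbf P$-probability.

**2 ⇒ 1.** Choose $\eta_n\to0$ with $\mathbf P(D>\eta_nz)\to0$, and average Lemma 5 over $\mathcal B$. The configurations not covered by that lemma contribute $o(\rho)$, by (4.8) and (4.10).

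**1 ⇒ 3.** Take $x=1/\theta$, so that $\mathbf P(\tau_x>n)\to1-e^{-2}$. Fix $w_0\in(0,2]$. By (4.10), monotonicity in $\lambda$ and Lemma 4(b), every good $\mathcal B$ with $w\le w_0$ satisfies
$$\mathbf P(\tau_x>n\mid\mathcal B)\le1-e^{-2w_0}+o(1).$$
Use this with $w_0=1-\varepsilon$ and with $w_0$ arbitrarily close to $1$ from above. In view of (4.8), it forces $\mathbf P(w\le1-\varepsilon)\to0$. Hence $w\to1$.

Next, if $S_n\in z+I$ and $X_i<-3z/2$, then
$$S_i+(S_n-S_{i-1})=S_n+X_i<-z/2+O(1).$$
So either the walk, or the walk with its steps in reverse order, goes below $-z/5$. Reversal preserves $\mathbf P$. Therefore
$$\mathbf P(\min_iX_i<-3z/2)\le2\,\mathbf P(\tau_{z/5}\le n)\to0 .$$

**3 ⇒ 2.** We know that $W/z\to0$ under $\mathbf P$. Write $D=W+2D^-$, where $D^-$ is the total modulus of the negative big steps. We must exclude cancellation between positive and negative big steps.

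Fix $\eta\in(0,1/4)$. If $D^-\ge\eta z$ and $\min_i X_i\ge-3z/2$, then some subcollection of $\mathcal B$ has sum $s\in[-7z/4,-\eta z]$. Let $\mathcal A$ be the event that such a subcollection exists, that $J\le\varepsilon_nN$, and that $|W|\le\eta z/4$. It suffices to prove $\mathbf P(\mathcal A)\to0$.

Suppose the subcollection has $i$ elements, and the other $j$ big steps have sum $t=W-s$. On $\mathcal A$,
$$|1-t/z|\le1-3\eta/4,\qquad 1-W/z\ge1-\eta/4.$$
Write $\bar p(J,W)=P(S_n\in z+I\mid\mathcal B)$. By (4.6), deleting the subcollection increases this probability exponentially:
$$\bar p(i+j,s+t)\le e^{-cN}\bar p(j,t),\qquad c=c(\eta)>0.$$

Let $\nu=P(X\in\cdot\,,|X|>1/\theta)/(1-\kappa)$, so that $P(J=j,W\in dt)=(1-\kappa)^n\binom nj\nu^{*j}(dt)$. A union bound over subcollections gives
$$\begin{aligned}P(\mathcal A,S_n\in z+I)&\le e^{-cN}\sum_{i\ge0}\frac{(n\nu(\mathbb R))^i}{i!}\ \sum_{j}(1-\kappa)^n\binom nj\int\bar p(j,t)\,\nu^{*j}(dt)\\&=e^{-cN+n\kappa/(1-\kappa)}P(S_n\in z+I).\end{aligned}$$
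Since $n\kappa=o(N)$, we get $\mathbf P(\mathcal A)\to0$. ∎

**Lemma 6.** Let $x,y\ge0$ depend on $n$, with $z=|y-x|$ as above. Suppose the conditions of Theorem 4 hold for $X$ if $y>x$, and for $-X$ if $y<x$. Then (B) holds.

*Proof.* If $y>x$, Theorem 4 gives $p_n^+(x,y)/p_n(y-x)\sim1-e^{-2V(x)z/n}$. When $x=o(z)$, we have $V_\Delta^*(y)\sim z$. When $x\ge cz$, both $V(x)z/n$ and $V(x)V_\Delta^*(y)/n$ tend to infinity. In either case (B) follows.

If $y<x$, use the reversed walk $S_i^*=S_{n-i}-S_n$. On the event $\{x+S_n\in[y,y+\Delta)\}=\{S_n^*\in z+(-\Delta,0]\}$,
$$\{\tau_y^*>n\}\subset\{\tau_x>n\}\subset\{\tau^*_{y+\Delta}>n\}.$$
In the lattice case the first inclusion is an equality.

In the non-lattice case, split the interval into $j$ equal parts. By (4.9) they have asymptotically equal probabilities. Apply Theorem 4 on each part and let $j\to\infty$. For bounded $y$ this produces Riemann sums for $2\theta V_\Delta^*(y)$. For $y\to\infty$, all values of $V^*$ on the interval are equivalent to $y$.

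In all cases $p_n^+(x,y)/p_n(y-x)\sim1-e^{-2V_\Delta^*(y)z/n}$. We may replace $z$ by $V(x)$ by the argument of the first paragraph. ∎

## 6. Proof of Theorem 3

By Lemma 1 and (4.9), shifting a window by a constant changes its probability by a factor $1+o(1)$ when $|z|=o(n)$. The same is true of $g_n$. So the condition $p_n(z)\sim\Delta g_n(z)$ is unchanged on passing to $-X$, or on restricting to lattice points in the lattice case.

If (G) holds, fix $n$ and $z$, put $y=x+z$ and let $x\to\infty$. This gives the asymptotics of $p_n(z)$.

Conversely, assume those asymptotics. By Lemmas 2 and 6, it suffices to verify condition 3 of Theorem 4 when $z=u\sqrt n\le a_n$ and $u\to\infty$. Its first half holds because $g_n(z-n/z)/g_n(z)\to e$.

For the second half, note that $u\sqrt m\le a_m$ for every integer $m\ge n$. The hypothesis at time $m$ and Lemma 3 give
$$P(|X+u\sqrt m|\le\sqrt m)\le Ce^{-u^2/2}/m.$$
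Let $t\ge z$. The integers $m\in[t^2/u^2,\,t^2/(u-1)^2]$ satisfy $m\ge n$ and $|t-u\sqrt m|\le\sqrt m$. This interval has length at least $2n/u\to\infty$, so the sum of their reciprocals is at least $c/u$. Hence
$$P(X\le-z)\le Cu\sum_{m\ge n}\frac1m P(|X+u\sqrt m|\le\sqrt m)\le\frac{Cu}n e^{-u^2/2}.$$

If $S_{n-1}\ge2z$, then one of the two halves of this sum is at least $z$. Apply Chebyshev's inequality to that half and the concentration bound to the other. This gives $\sup_{v\ge2z}p_{n-1}(v)\le C/(u^2\sqrt n)$. Therefore
$$P\big(S_n\in[z,z+\Delta),\ \min_iX_i<-3z/2\big)\le nP(X\le-z)\frac C{u^2\sqrt n}\le\frac Cu\, g_n(z)=o(p_n(z)).$$
This proves condition 3. ∎

## 7. Proofs of Theorems 1 and 2

We keep the notation of Sections 3 and 4. Define
$$\psi(t)=\frac{z^2-\big((z-t^+)^+\big)^2}{2n}.$$
This function vanishes on $(-\infty,0]$, and it is nondecreasing and concave on $[0,\infty)$. Hence it is subadditive. Also $\psi(t)\le\theta\min(t^+,z)$.

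**Lemma 7.** Let $h=h_n\in(0,\infty]$, and suppose
$$nE\min(|\theta X|^2,|\theta X|^3)\to0,\qquad\beta:=nE[e^{\psi(X)};\,|X|>1/\theta,\ X\le h]\to0.\tag{7.1}$$
Put $\mathcal R=\min(V(x),\sqrt n)P(X>h)$. Then, uniformly in $x\in[0,\infty]$,
$$P(\tau_x>n,S_n\in z+I)=|I|\,g_n(z)\big(1-e^{-2\theta V(x)}\big)(1+o(1))+O(\mathcal R),\tag{7.2}$$
$$\sup_{v\ge z}P(\tau_x>n,S_n\in v+I)\le C(\rho g_n(z)+\mathcal R).\tag{7.3}$$

*Proof.* The first condition in (7.1) implies $n\kappa\to0$ and $n\theta^3\to0$. By Taylor's formula it also gives $n\Lambda(\lambda)=n\lambda^2/2+o(1)$, uniformly in $|\lambda|\le3\theta$. Hence
$$H(\emptyset)=\min_\lambda e^{n\Lambda(\lambda)-\lambda z}\sim e^{-N/2}.$$
By (4.6) and Lemma 5, the event $\{J=0\}$ contributes the main term of (7.2).

For $J\le n/2$ and $v\ge z$, use (4.3) with $\lambda=(z-W^+)^+/n$. The exponent is at most
$$-n\lambda^2/2+o(1)=-N/2+\psi(W)+o(1).$$
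By subadditivity and $1+J/N\le2^J$,
$$P(\tau_x>n,S_n\in v+I\mid\mathcal B)\le C\rho g_n(z)\prod_{t\in\mathcal B}2e^{\psi(t)}.$$
So $\{J=0\}$ contributes at most $C\rho g_n(z)$ to (7.3). Together with (4.4), the bound also shows that $\{J\ge1,\ \max_i X_i\le h\}$ contributes at most
$$C\rho g_n(z)(e^{2\beta}-1)+e^{-n}=o(\rho g_n(z)).$$

Finally, suppose $X_i>h$. Keep only the survival condition $\tau_x>\lfloor i/2\rfloor$, and apply the concentration bound to the later steps other than $X_i$. By (2.1), the total contribution is at most
$$\frac C{\sqrt n}P(X>h)\sum_{i\le n}P(\tau_x>\lfloor i/2\rfloor)\le C\mathcal R.\qquad∎$$

### Polynomial moments

Let $E|X|^{2+\delta}<\infty$, and let $z=u\sqrt n\le\ell_n(r,K)$ with $u\to\infty$. Since $u^{-r}e^{u^2/2}$ is eventually increasing,
$$e^{u^2/2}\le Cn^{\delta/2}u^r.$$
The first quantity in (7.1) is $O(n\theta^{2+\min(\delta,1)})=o(1)$. Take $h=z/2$. Then $\psi(h)=3u^2/8$, so
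$$\beta\le Cn^{-\delta/2}u^{2+\delta}e^{3u^2/8}\to0.$$
Since $P(X>h)=o(z^{-2-\delta})$,
$$\frac{\mathcal R}{\rho g_n(z)}=o(1)\,u^{r-2-\delta}\,\frac{\min(V(x),\sqrt n)}{\min(uV(x),\sqrt n)}.\tag{7.4}$$

For $r=2+\delta$, this is $o(1)$ for all $x\in[0,\infty]$. So (7.2), applied to $X$ and to $-X$, gives both the Gaussian asymptotics of the free walk and condition 1 of Theorem 4. Lemmas 2 and 6 then give the positive part of Theorem 2(a).

For $r=3+\delta$, the ratio (7.4) is $o(1)$ whenever $\theta V(x)\le1$. We use this for Theorem 1(a) below.

### Stretched exponential moments

Let $z=o(n^{1/(2-\gamma)})$. First suppose that $\gamma\le1/2$, $E|X|^3<\infty$ and $Ee^{c(X^+)^\gamma}<\infty$. Then $n\theta^3\to0$, and
$$\psi(t)\le\theta z^{1-\gamma}(t^+)^\gamma=o(1)(t^+)^\gamma.$$
With $h=\infty$ we get $\beta\le n\theta^3E[|X|^3e^{c(X^+)^\gamma/2}]\to0$. So Lemma 7 holds with $\mathcal R=0$. As before, this proves the "if" part of Theorem 2(c).

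Now suppose that $\gamma\le1$ and $Ee^{c|X|^\gamma}<\infty$. Since $D^\gamma\le\sum_{t\in\mathcal B}|t|^\gamma$, for each $\eta>0$ we have
$$P(D\ge\eta z)\le\exp\Big(-\tfrac c2(\eta z)^\gamma+nE[e^{c|X|^\gamma/2};|X|>1/\theta]\Big)\le e^{-N}.$$
The last step holds because the second term in the exponent is $O(N)$, while $z^\gamma/N\to\infty$.

For good $\mathcal B$ we have $P(S_n\in z+I\mid\mathcal B)\le C/\sqrt n$. So (4.5) and (4.7) give $\mathbf P(D\ge\eta z)\to0$. This is condition 2 of Theorem 4, and Lemmas 2 and 6 yield Theorem 2(b).

### Target functions

Assume the moment hypotheses of Theorem 1(a), or of the "if" part of Theorem 1(b), and take $x,y$ in the stated range. Then $xy=o(n)$ and $x=o(\sqrt n)$, so $g_n(y-x)\sim g_n(y)$.

Let $M=2V(x)\,y\,g_n(y)/n$, which is the prefactor in (R). For each fixed $\Delta$ we claim that
$$p_n^+(x,y+s)\sim\Delta M\ \text{ for each fixed }s\ge0,\qquad\sup_{s\ge0}p_n^+(x,y+s)\le CM.$$

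If $y/\sqrt n$ is bounded, the first claim is Lemma 2. The second follows from $p_n^+\le Cn^{-1/2}P(\tau_x>n/2)\le CV(x)/n$.

If $y/\sqrt n\to\infty$, put $z=y-x$. Then $\theta V(x)\to0$. The two claims are (7.2) and (7.3), because we showed above that $\mathcal R=o(\rho g_n(z))$.

By dominated convergence, (R) holds for the upper and lower step functions of $f$ with mesh $\Delta$. Letting $\Delta\to0$ proves (R) for $f$.

### Sharpness in Theorems 1(a) and 2(a)

We may decrease $K_n$ so that $K_n\le\log\log n$. Let $r\in\{2+\delta,3+\delta\}$ and $z_n=\ell_n(r,K_n)$. Choose a subsequence $(n_j)$ with $z_{n_j}\ge1$ and $\sum_je^{-K_{n_j}/4}\le1/4$.

Give each of the points $\pm z_{n_j}$ the mass $z_{n_j}^{-2-\delta}e^{-K_{n_j}/4}$. Assign the remaining mass to a centred normal law, with variance chosen so that $EX^2=1$. Then $X$ is centred and non-lattice, and $E|X|^{2+\delta}<\infty$.

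For $n=n_j$ and $u=z_n/\sqrt n$, we have $e^{u^2/2}\asymp n^{\delta/2}u^re^{K_n/2}$. Hence
$$P(X=z_n)\ge c\,n^{-1}u^{r-2-\delta}e^{-u^2/2}e^{K_n/4}.$$

If $r=3+\delta$, Lemma 3 gives $p_n^+(0,z_n)\ge cn^{-1}\phi^+(u)e^{K_n/4}$. So (R) fails.

If $r=2+\delta$, Lemma 3 gives $p_n(z_n)\ge cg_n(z_n)e^{K_n/4}$. So (G) fails for $y=x+z_n$ with $x$ sufficiently large.

### Necessity in Theorems 1(b) and 2(c)

Take $\gamma=1/2$ in the case of Theorem 1(b). Either hypothesis implies the following: for every $a_n=o(n^{1/(2-\gamma)})$ and all large $n$,
$$p_n^+(0,y)\le e^{-y^2/2n}\qquad(\sqrt n\le y\le a_n).$$
Then, for some $\varepsilon>0$, this inequality holds at $y_n=\varepsilon n^{1/(2-\gamma)}$ for all large $n$. Otherwise it would fail at the points $n_j^{1/(2-\gamma)}/j$ along a rapidly increasing sequence $(n_j)$, and these points lie in one admissible zone.

By Lemma 3,
$$P(|X-y_n|\le\sqrt n)\le C\exp(-\varepsilon^{2-\gamma}y_n^\gamma/2).$$
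The intervals $[y_n-\sqrt n,y_n+\sqrt n]$ cover a half-line. Summing over $n$ gives $Ee^{c(X^+)^\gamma}<\infty$ for small $c>0$.

Under (G), letting $x\to\infty$ also gives $p_n(-y)\le e^{-y^2/2n}$ in the same ranges. The first bound of Lemma 3 then yields $Ee^{c(X^-)^\gamma}<\infty$ in the same way. This completes the proofs of Theorems 1 and 2. ∎
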